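\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pb}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\data}{Z_1,\ldots,Z_n}

\title{The Bernstein--von Mises Theorem in Wicksell's Problem\\ via a Single Chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bernstein--von Mises theorem of Gili, Jongbloed and van der Vaart for the isotonized Dirichlet posterior in Wicksell's problem. At a point $x>0$ of local smoothness $\gamma>1/2$, the isotonic estimator and the isotonized posterior draw each equal the slope of one fixed chord of their primitive, up to $O_P(n^{-1/2})$. This follows from concavity and a variance bound for second differences. The chord slope is a weighted average, so Lyapunov's theorem completes the proof. No argmax theorem, entropy bound or weak convergence of processes is used. The original moment condition and the condition on the density of the base measure are not needed. The original statement also includes the endpoint $x=0$, and we prove that it is false there.
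\end{abstract}

\section{Introduction}

A plane section of an opaque material shows circles where the material contains spheres, and a photograph of a star cluster shows two of the three coordinates of each star. Recovering the distribution of the three-dimensional radii from such data is Wicksell's problem \cite{W}. In both cases a squared radius $X$, with distribution $F_0$ on $(0,\infty)$, is observed as $Z=(1-\xi^2)X$, where $\xi$ is uniform on $[0,1]$ and independent of $X$. In terms of the measure $d\mu(v)=\frac{\pi}{2}v^{-1/2}\,dF_0(v)$, the law $G_0$ of $Z$ has density
\begin{equation}\label{eq:g}
 g_0(z)=\frac1\pi\int_{(z,\infty)}\frac{d\mu(v)}{\sqrt{v-z}},\qquad z\ge0 .
\end{equation}
We always use this version of the density. The function to be estimated is
\begin{equation}\label{eq:V}
 V_0(y):=\int_y^\infty\frac{g_0(z)}{\sqrt{z-y}}\,dz=\mu(y,\infty),\qquad y\ge 0,
\end{equation}
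where the equality follows from Fubini's theorem. Thus $V_0$ is nonincreasing and determines $F_0$.

For a finite measure $P$ on $[0,\infty)$, write $|P|$ for its mass and $Pf=\int f\,dP$. For $y\in\mathbb R$ set
\[
 u_y(z):=2\sqrt z-2\sqrt{(z-y)_+},\qquad U_P(y):=Pu_y .
\]
Since $u_0=0$ and
\begin{equation}\label{eq:holder}
 |u_y-u_{y'}|\le 2\sqrt{|y-y'|},
\end{equation}
the function $U_P$ is finite and continuous. For $P=G_0$ and $y\geq 0$ it equals $U_0(y):=\int_0^yV_0$, which is concave. In general, let $\hat V_P$ be the right derivative of the least concave majorant (LCM) of $U_P$ on $[0,\infty)$.

Let $\data$ be a sample from $G_0$, with empirical measure $\Gn$. The \emph{Isotonized Inverse Estimator} (IIE) of \cite{GJ} is $\hat V_n:=\hat V_{\Gn}$. A Dirichlet process prior $\operatorname{DP}(\alpha)$ on the law of the observations has posterior \cite{F}
\begin{equation}\label{eq:post}
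 G\mid\data\sim\operatorname{DP}(\alpha+n\Gn),
\end{equation}
and the resulting law of $\hat V_G$ is the \emph{Isotonized Inverse Posterior} (IIP) of Gili, Jongbloed and van der Vaart \cite{GJV}. Their main result, \cite[Theorem 2.2]{GJV}, is a Bernstein--von Mises (BvM) theorem for $\hat V_G(x)-\hat V_n(x)$ at the rate $\tau_n:=\sqrt{n/\log n}$. Its limit variance is $g_0(x)/(2\gamma)$, where $\gamma$ is the smoothness of $V_0$ at $x$.

We derive this theorem from the expansion
\begin{equation}\label{eq:expansion}
 \hat V_P(x)=\frac{U_P(x+h)-U_P(x)}{h}+O_P(n^{-1/2}),\qquad h=n^{-1/(2\gamma)},
\end{equation}
which holds for $P=\Gn$ and for $P=G$. This route has three benefits.
\begin{itemize}
\item[(i)] \textbf{Elementary tools.} The proof of \eqref{eq:expansion} uses only second moments and concavity. It treats the estimator and the posterior together, without conditioning on the data.
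\item[(ii)] \textbf{Fewer assumptions.} The observations need no moments, and $\alpha$ may be any finite measure.
\item[(iii)] \textbf{Other resampling schemes.} The same expansion covers Efron's bootstrap.
\end{itemize}
These results hold at every $x>0$. The theorem in \cite{GJV} is stated for $x\ge0$, but Proposition~\ref{prop:zero} shows that its conclusion fails at $x=0$. That proposition is not used in the main proof.

\subsubsection*{Motivation and connections with the literature}

Groeneboom and Jongbloed \cite{GJ} found that, for differentiable $V_0$, isotonization halves the asymptotic variance of the plug-in estimator. Golubev and Levit \cite{GL} showed that suitably tuned kernel estimators are efficient over H\"older classes of order $\gamma>1/2$. In \cite{GJV0} the argument of \cite{GJ} was extended to show that the IIE attains the same variance without tuning. The chord slope in \eqref{eq:expansion} is a kernel estimator with a box kernel, so the expansion explains this agreement.

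The proof in \cite{GJV} builds on \cite{GJ,GJV0}. It turns the slope into the location of a maximum by the switch relation, and proves conditional weak convergence of a localized process through covariance asymptotics and Vapnik--Chervonenkis bounds. It then needs posterior consistency, a rate theorem for the maximizer and a conditional argmax theorem. The centring is handled by a separate lemma, which approximates $\hat V_n(x)-V_0(x)$ by a centred chord slope up to $o_P(1/\tau_n)$ (see the proof of \cite[Lemma A.1]{GJV}). That lemma is the closest antecedent of \eqref{eq:expansion}. Sen and Woodroofe \cite{SW} prove consistency of the bootstrap for differentiable $V_0$. They work with the LCM of the localized process, as we do, and use a functional limit theorem and a localization argument. A general scheme of that type, in which the drift dominates the noise far from the origin, is due to Anevski and H\"ossjer \cite{AH}.

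In \cite{GJ,SW,GJV0,GJV} the localized noise converges to a random straight line. We subtract a chord at the outset, which removes this line. What remains is smaller by a factor $\sqrt{\log n}$, so it only has to be bounded and its limit is never needed. The devices used to bound it are classical. Passing from a uniform bound on an LCM to a bound on its slope is the usual consistency argument based on Marshall's lemma \cite{M}. Lemma~\ref{lem:dyadic} is the dyadic argument behind Kolmogorov's continuity criterion, in the midpoint form of L\'evy's construction of Brownian motion. The gamma representation of the posterior goes back to \cite{F}, and exponential weights are also used in \cite{GJV}. No result from the literature on Wicksell's problem is assumed below.

\section{Main results}

Throughout we assume that
\begin{equation}\label{eq:bounded}
 \|g_0\|_\infty:=\sup_{z\ge0}g_0(z)<\infty .
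\end{equation}
In particular $V_0(0)\le 2\|g_0\|_\infty+1<\infty$.

We construct the data and the posterior draw on one probability space. Let $\nu$ be a gamma random measure with finite shape measure $\alpha$: it gives independent $\Gamma(\alpha(A_j),1)$ masses to disjoint sets $A_j$. Let $\varepsilon_1,\varepsilon_2,\ldots$ be standard exponential variables. Take $\nu$, the $\varepsilon_i$ and the data all independent, and put
\begin{equation}\label{eq:rep}
 P_n:=\frac1n\sum_{i=1}^n\varepsilon_i\delta_{Z_i}+\frac{\nu}{n},\qquad G:=\frac{P_n}{|P_n|}.
\end{equation}
Independent gamma variables divided by their sum form a Dirichlet vector, so $G$ satisfies \eqref{eq:post}. The symbols $\ex$, $O_P$ and $o_P$ refer to the joint law. For example, $|P_n|=1+O_P(n^{-1/2})$.

As in \cite{GJV}, the notation $S_n\mid\data\rightsquigarrow L$ means that the bounded Lipschitz distance between the conditional law of $S_n$ and $L$ tends to zero in probability. Adding a term $R_n=o_P(1)$ to $S_n$ preserves this convergence. Indeed, it moves the conditional law by at most $\ex(|R_n|\wedge2\mid\data)$, whose expectation tends to zero.

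We first treat the chord slope. Fix $x\ge 0$. For $h>0$, the slope of $U_P$ over $[x,x+h]$ is $Pf_h$, where
\[
 f_h(z):=\frac{u_{x+h}(z)-u_x(z)}{h}=\frac1{\sqrt h}\,\phi\Big(\frac{z-x}{h}\Big),
 \qquad \phi(w):=2\sqrt{w_+}-2\sqrt{(w-1)_+}.
\]
We have $0\le\phi(w)\le2/\sqrt{w\vee1}$, and $\phi(w)^2=w^{-1}+O(w^{-2})$ as $w\to\infty$. Hence $0\le f_h\le2/\sqrt h$. Also $G_0f_h\le V_0(x)$, because $V_0$ is nonincreasing.

\begin{lemma}[BvM for a chord slope]\label{lem:clt}
Let $x\ge0$, assume \eqref{eq:bounded}, and let $h=n^{-s}$ with $0<s<1$. Then
\[
 \tau_n(G-\Gn)f_h\mid\data\rightsquigarrow N\big(0,s\,g_0(x)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:g} and Fubini's theorem,
\[
 m(t):=\frac1t\int_x^{x+t}g_0(z)\,dz=\frac1\pi\int_{(x,\infty)} f_t\,d\mu\longrightarrow g_0(x)\qquad(t\downarrow0).
\]
The limit holds by dominated convergence, since $f_t(v)$ tends to $(v-x)^{-1/2}$ and is at most twice this value. The function $\phi(w)^2-w^{-1}\mathbf 1_{\{w>1\}}$ is integrable and $g_0$ is a bounded density. Therefore, integrating by parts in the third equality,
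\[
 G_0f_h^2=\int_0^\infty\phi(w)^2g_0(x+hw)\,dw
 =\int_h^1\frac{g_0(x+t)}{t}\,dt+O(1)=\int_h^1\frac{m(t)}{t}\,dt+O(1).
\]
The last expression is $(g_0(x)+o(1))\log(1/h)$. Since $\operatorname{Var}(\Gn f_h^2)\le4G_0f_h^2/(nh)$ and $nh\to\infty$, we obtain
\begin{equation}\label{eq:var}
 \frac{G_0f_h^2}{\log n}\to s\,g_0(x),\qquad \frac{\Gn f_h^2}{\log n}\to s\,g_0(x)\quad\text{in probability}.
\end{equation}
Next, \eqref{eq:rep} gives
\[
 |P_n|\,(G-\Gn)f_h=\frac1n\sum_{i=1}^n(\varepsilon_i-1)f_h(Z_i)+\frac{\nu f_h}{n}-(|P_n|-1)\,\Gn f_h .
\]
The last two terms are $O_P(n^{-1/2})$, because $f_h\le2\sqrt n$ and $\ex\,\Gn f_h\le V_0(x)$. The first term, multiplied by $\tau_n$, is $\sum_ic_i(\varepsilon_i-1)$ with $c_i=f_h(Z_i)/\sqrt{n\log n}$. Here $\max_ic_i\le2/\sqrt{nh\log n}\to0$, and $\sum_ic_i^2\to s\,g_0(x)$ in probability by \eqref{eq:var}. Apply Lyapunov's theorem given the data, along subsequences on which the latter convergence is almost sure.
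\end{proof}

The smoothness condition of \cite{GJV} is that, for some $K>0$ and $\gamma>1/2$,
\begin{equation}\label{eq:smooth}
 \int_0^1\big(V_0(x)-V_0(x+v\delta)\big)\,dv\sim K\operatorname{sgn}(\delta)|\delta|^\gamma\qquad(\delta\to0).
\end{equation}
Multiplying by $\delta$ turns it into a statement about the gap between $U_0$ and its tangent at $x$:
\begin{equation}\label{eq:D}
 D(\delta):=U_0(x)+\delta V_0(x)-U_0(x+\delta)\sim K|\delta|^{1+\gamma}.
\end{equation}
Since $V_0\ge0$, condition \eqref{eq:smooth} forces $V_0(x)>0$, and then $g_0(x)>0$ by \eqref{eq:g} and \eqref{eq:V}.

\begin{theorem}[BvM for the IIP]\label{thm:main}
Let $x>0$, assume \eqref{eq:bounded} and \eqref{eq:smooth}, and let $\alpha$ be any finite measure on $[0,\infty)$. Then
\begin{equation}\label{eq:bvm}
 \sqrt{\frac{n}{\log n}}\,\big(\hat V_G(x)-\hat V_n(x)\big)\mid\data\rightsquigarrow N\Big(0,\frac{g_0(x)}{2\gamma}\Big).
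\end{equation}
\end{theorem}

The theorem follows from Lemma~\ref{lem:clt} and the following form of \eqref{eq:expansion}.

\begin{proposition}[Reduction to one chord]\label{prop:chord}
Let $x>0$, assume \eqref{eq:bounded} and \eqref{eq:smooth}, and let $h=n^{-1/(2\gamma)}$. Let $P=Q+\lambda/n$, where $Q$ and $\lambda$ are random finite measures, depending on $n$, such that $|\lambda|=O_P(1)$ and
\begin{equation}\label{eq:moment}
 \ex\,(Qf-G_0f)^2\le\frac2n\,G_0f^2\qquad\text{for all bounded measurable }f.
\end{equation}
Then $\hat V_P(x)=Pf_h+O_P(n^{-1/2})$.
\end{proposition}

\begin{proof}
Note that $\sqrt n=h^{-\gamma}$ and $nh\to\infty$, and take $n$ so large that $h<x$. Consider the rescaled height of $U_P$ above the line through its chord,
\[
 Y(t):=\frac{\sqrt n}{h}\big\{U_P(x+ht)-U_P(x)-ht\,Pf_h\big\},\qquad t\ge-x/h,
\]
and put $M:=\sup Y$. We bound the error in terms of $M$ and $Y(-1)$, show that the noise in $Y$ grows at most like $|t|^{3/2}$, and compare this with the drift $-|t|^{1+\gamma}$.

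\medskip\noindent\emph{Step 1: concavity.}
Taking the LCM commutes with rescaling and with adding affine functions. So the LCM $Y^*$ of $Y$ has right derivative $\sqrt n(\hat V_P(x)-Pf_h)$ at $0$. By concavity this derivative lies between $Y^*(1)-Y^*(0)$ and $Y^*(0)-Y^*(-1)$. Since $Y\le Y^*\le M$ and $Y(1)=0$,
\begin{equation}\label{eq:sandwich}
 -M\le\sqrt n\,\big(\hat V_P(x)-Pf_h\big)\le M-Y(-1).
\end{equation}
It remains to show that $Y(-1)$ and $M$ are $O_P(1)$.

\medskip\noindent\emph{Step 2: the noise.}
For $t\in\mathbb R$ let $k_t:=(u_{x+ht}-u_x)/h-tf_h$ and $W(t):=\sqrt n\,(Q-G_0)k_t$. Then
\begin{equation}\label{eq:decomp}
 Y(t)=\sqrt n\,Pk_t=W(t)+\frac{\lambda k_t}{\sqrt n}+\frac{tD(h)-D(ht)}{h^{1+\gamma}} .
\end{equation}
The process $W$ is continuous by \eqref{eq:holder}, and $W(0)=W(1)=0$. For $r>0$,
\[
 (k_{t+r}-2k_t+k_{t-r})(z)=\sqrt{\frac rh}\;\psi\Big(\frac{z-x-ht}{hr}\Big),\qquad \psi(w):=\phi(w)-\phi(w+1).
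\]
Unlike $\phi$, the function $\psi$ is square integrable: it is bounded, vanishes for $w\le-1$, and is $O(w^{-3/2})$ at infinity. So no logarithm appears when we apply \eqref{eq:moment} and \eqref{eq:bounded}:
\[
 \ex\big(W(t+r)-2W(t)+W(t-r)\big)^2\le2\|g_0\|_\infty\,r^2\int\psi(w)^2\,dw .
\]
By Lemma~\ref{lem:dyadic}, $\sup_t|W(t)|/(1+|t|)^{3/2}=O_P(1)$. Moreover $|k_t|\le4(1+|t|)/\sqrt h\le 4\sqrt n\,(1+|t|)$ by \eqref{eq:holder}, and $D(\pm h)/h^{1+\gamma}\to K$ by \eqref{eq:D}. Thus \eqref{eq:decomp} gives a random variable $\Xi_n=O_P(1)$ with
\begin{equation}\label{eq:noise}
 \Big|Y(t)+\frac{D(ht)}{h^{1+\gamma}}\Big|\le\Xi_n(1+|t|)^{3/2}\qquad\text{for all }t\ge-x/h .
\end{equation}
In particular $Y(-1)=O_P(1)$.

\medskip\noindent\emph{Step 3: the drift.}
Let $T:=(8/V_0(x))^2$. On $[-x,T]$ the function $D$ is continuous and convex, with $D(0)=0$. By \eqref{eq:D} it is therefore positive away from $0$, and $D(\delta)\ge c|\delta|^{1+\gamma}$ on this interval for some $c>0$. Hence \eqref{eq:noise} gives
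\[
 \sup_{-x\le ht\le T}Y(t)\le\sup_{t\in\mathbb R}\big\{\Xi_n(1+|t|)^{3/2}-c|t|^{1+\gamma}\big\}.
\]
Because $1+\gamma>3/2$, the right side is a fixed, finite, nondecreasing function of $\Xi_n$. So it is $O_P(1)$.

Finally, \eqref{eq:moment} and $f_h^2\le4/h=o(n)$ give $|P|=1+o_P(1)$ and $Pf_h=G_0f_h+o_P(1)$, while $G_0f_h=V_0(x)-D(h)/h\to V_0(x)$. So with probability tending to one, $|P|\le2$ and $Pf_h\ge V_0(x)/2$. On this event \eqref{eq:holder} gives, for all $\delta\ge T$,
\[
 U_P(x+\delta)-U_P(x)\le4\sqrt\delta\le\delta V_0(x)/2\le\delta\,Pf_h .
\]
This says that $Y(t)\le0$ whenever $ht\ge T$. Hence $M=O_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:moment} holds for $Q=\Gn$. It also holds for $Q=n^{-1}\sum_i\varepsilon_i\delta_{Z_i}$, because the variables $\varepsilon_if(Z_i)$ are i.i.d.\ with mean $G_0f$ and second moment $2G_0f^2$. So Proposition~\ref{prop:chord} applies to $\Gn$ and to $P_n$. Both $\hat V_P$ and $Pf_h$ are positively homogeneous in $P$, and $|P_n|\to1$ in probability, so the expansion for $P_n$ carries over to $G$. Subtracting the two expansions,
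\[
 \tau_n\big(\hat V_G(x)-\hat V_n(x)\big)=\tau_n(G-\Gn)f_h+O_P\big((\log n)^{-1/2}\big).
\]
Now apply Lemma~\ref{lem:clt} with $s=1/(2\gamma)$.
\end{proof}

The frequentist statements needed for uncertainty quantification follow in the same way. Let $q_p$ be the posterior $p$-quantile of $\hat V_G(x)$. Let $\Gn^b$ be the empirical measure of $n$ draws with replacement from the data.

\begin{corollary}[Coverage and the bootstrap]\label{cor:uq}
Under the conditions of Theorem~\ref{thm:main}, with $\sigma^2:=g_0(x)/(2\gamma)$,
\[
 \tau_n\big(\hat V_n(x)-V_0(x)\big)\rightsquigarrow N(0,\sigma^2),\qquad
 \tau_n\big(\hat V_{\Gn^b}(x)-\hat V_n(x)\big)\mid\data\rightsquigarrow N(0,\sigma^2).
\]
Moreover $\pb\big(q_{p/2}\le V_0(x)\le q_{1-p/2}\big)\to1-p$ for every $p\in(0,1)$.
\end{corollary}

\begin{proof}
The variables $(\Gn^b-\Gn)f$ and $(\Gn-G_0)f$ are orthogonal, and each has second moment at most $G_0f^2/n$. So $\Gn^b$ satisfies \eqref{eq:moment}. Also $V_0(x)-G_0f_h=D(h)/h=O(n^{-1/2})$. By Proposition~\ref{prop:chord}, the two statistics therefore equal $\tau_n(\Gn-G_0)f_h$ and $\tau_n(\Gn^b-\Gn)f_h$ up to $o_P(1)$. These are sums of centred i.i.d.\ terms bounded by $2/\sqrt{nh\log n}$, the second conditionally on the data. Their variances tend to $\sigma^2$ by \eqref{eq:var} and $\ex\,\Gn f_h=G_0f_h\le V_0(x)$, so Lyapunov's theorem applies. Finally, \eqref{eq:bvm} shows that $\tau_n(q_p-\hat V_n(x))$ tends in probability to the $p$-quantile of $N(0,\sigma^2)$. Together with the first limit this gives the coverage.
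\end{proof}

\section{Discussion about the endpoint}

At $x=0$, condition \eqref{eq:smooth} must be read as $\delta\downarrow0$, in line with the one-sided localization used there in \cite{GJV}. The two-sided condition cannot hold, because for $y<0$ the integral in \eqref{eq:V} is smaller than $V_0(0)$. The one-sided condition is easily met. For stars distributed uniformly in the unit ball, $g_0(z)=\frac32\sqrt{(1-z)_+}$ and $V_0(y)=\frac{3\pi}4(1-y)_+$, so $\gamma=1$ and all moments are finite.

\begin{proposition}[Failure at the origin]\label{prop:zero}
Let $x=0$. Assume \eqref{eq:bounded}, assume \eqref{eq:smooth} as $\delta\downarrow0$, and let $\alpha$ have a bounded density. Then \eqref{eq:bvm} does not hold.
\end{proposition}

The proof is in Appendix~\ref{app}. The reason is that $\hat V_P(0)$ dominates the slope of every chord starting at $0$. This includes chords much shorter than $n^{-1/(2\gamma)}$, whose slopes have a larger variance by Lemma~\ref{lem:clt}. In the argument of \cite{GJV} the problem arises in the last step, which passes to the limit in the probability that a maximizer is at most $0$. For $x=0$ the limiting maximizer has an atom at $0$, so weak convergence does not justify that passage.

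The limit is restored by moving slightly inside the domain, a remedy familiar from the Grenander estimator \cite{KL}. For $x=0$ and $h=n^{-1/(2\gamma)}$, Steps 2 and 3 above remain valid on $t\ge0$ and show that $Y(2)$ and $M$ are $O_P(1)$. Step 1, applied at $t=1$, gives
\[
 Y(2)-M\le\sqrt n\,\big(\hat V_P(h)-Pf_h\big)\le M .
\]
Hence $\tau_n(\hat V_G(h)-\hat V_n(h))\mid\data\rightsquigarrow N(0,g_0(0)/(2\gamma))$. Here the evaluation point depends on $\gamma$.

\section{Conclusion}

At an interior point, isotonization in Wicksell's problem acts like averaging over a window of length $h=n^{-1/(2\gamma)}$, up to an error $O_P(n^{-1/2})$. The BvM theorem is then a central limit theorem for that average, and the factor $1/(2\gamma)$ in its variance is $\log(1/h)/\log n$. The reduction needs only the second moment bound \eqref{eq:moment}, so it also applies to the bootstrap. For the functional $V_0(x)$ with $x>0$, Corollary~\ref{cor:uq} thus confirms the suggestion in \cite{GJV} that the bootstrap of \cite{SW} is valid for every $\gamma>1/2$.

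\appendix
\section{Complementary results}\label{app}

We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

\begin{lemma}\label{lem:dyadic}
Let $W$ be a process on $\mathbb R$ with continuous paths and $W(0)=W(1)=0$. Suppose that $\|W(t+r)-2W(t)+W(t-r)\|_2\le Ar$ for all $t\in\mathbb R$ and $r>0$. Then, for a universal constant $C$,
\[
 \ex\sup_{t\in\mathbb R}\frac{|W(t)|}{(1+|t|)^{3/2}}\le CA .
\]
\end{lemma}

\begin{proof}
We may take $A=1$. Let $R=2^k$ for an integer $k\ge0$. The choice $t=r$ gives $\|W(2r)\|_2\le2\|W(r)\|_2+r$, so $\|W(R)\|_2\le kR/2$ by induction. The choice $t=0$ then gives $\|W(-R)\|_2\le kR/2+R$.

Let $L_j$ be the piecewise linear interpolant of $W$ on $2^j$ equal subintervals of $[-R,R]$. By the above, $\ex\sup|L_0|\le(k+1)R$. The supremum of $|L_{j+1}-L_j|$ is half the largest of $2^j$ absolute second differences of $W$ with $r=2^{-j}R$. Bounding this maximum by the root of the sum of squares gives $\ex\sup|L_{j+1}-L_j|\le\frac122^{-j/2}R$. Since $L_j\to W$ uniformly, summing over $j$ yields
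\[
 \ex\sup_{|t|\le2^k}|W(t)|\le(k+3)2^k .
\]
Every $t$ satisfies $|t|\le2^k\le2(1+|t|)$ for some $k\ge0$. So we may take $C=\sum_{k\ge0}(k+3)2^k2^{-3(k-1)/2}$, which is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
By \eqref{eq:holder}, the LCM of $U_P$ lies between $0$ and $2|P|\sqrt y$, so it vanishes at $0$. Its right derivative there is the smallest slope of a line through the origin that lies above $U_P$. That is,
\begin{equation}\label{eq:sup}
 \hat V_P(0)=\sup_{t>0}Pf_t .
\end{equation}

We first show that
\begin{equation}\label{eq:max}
 \Delta_n:=\sup_{t>0}|(\Gn-G_0)f_t|=O_P(1/\tau_n).
\end{equation}
The symmetrization inequality \cite[Lemma 2.3.1]{VW} states that $\ex\Delta_n\le\frac2n\ex\sup_t|\sum_ie_if_t(Z_i)|$, where the $e_i$ are independent symmetric signs, independent of the data. Condition on the data and label them in increasing order. We have $f_t(z)=z^{-1/2}\rho(z/t)$ with $\rho(w):=\sqrt w\,\phi(w)$. The function $\rho$ increases from $0$ to $2$ on $[0,1]$ and then decreases to $1$, so it has total variation $3$. With $S_k:=\sum_{i\ge k}e_iZ_i^{-1/2}$, summation by parts gives $\sup_t|\sum_ie_if_t(Z_i)|\le3\max_k|S_k|$. By Doob's $L^2$ inequality, the conditional mean of $\max_k|S_k|$ is at most $2(\sum_iZ_i^{-1})^{1/2}$. Separating the observations below and above $1/n$,
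\[
 \ex\Big(\sum_iZ_i^{-1}\Big)^{1/2}
 \le n\int_0^{1/n}\frac{g_0(z)}{\sqrt z}\,dz+\Big(n\int_{1/n}^\infty\frac{g_0(z)}{z}\,dz\Big)^{1/2}
 =O\big(\sqrt{n\log n}\big).
\]
This proves \eqref{eq:max}.

Now fix $s$ with $1/(2\gamma)<s<1$, and let $h=n^{-s}$. For every $t>0$ we have $G_0f_t\le V_0(0)=G_0f_h+D(h)/h$. Hence, by \eqref{eq:sup}, \eqref{eq:max} and \eqref{eq:D},
\[
 0\le R_n:=\tau_n\big(\hat V_n(0)-\Gn f_h\big)\le2\tau_n\Delta_n+\tau_nD(h)/h=O_P(1).
\]
Choose $B$ such that $\pb(R_n\le B)\ge1/2$ for all large $n$. The event $\{R_n\le B\}$ depends only on the data. Since $\hat V_G(0)\ge Gf_h$ by \eqref{eq:sup}, on this event we have, for every $a$,
\[
 \pb\big(\tau_n(\hat V_G(0)-\hat V_n(0))>a\mid\data\big)\ge\pb\big(\tau_n(G-\Gn)f_h>a+B\mid\data\big).
\]
Suppose that \eqref{eq:bvm} holds. Then the left side converges in probability to the tail of $N(0,g_0(0)/(2\gamma))$ at $a$. By Lemma~\ref{lem:clt}, the right side converges in probability to the tail of $N(0,s\,g_0(0))$ at $a+B$. The limits are constants, so they satisfy the same inequality. As $g_0(0)>0$, this means that $a\sqrt{2\gamma s}\le a+B$ for every $a$. That is impossible, because $2\gamma s>1$.
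\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Anevski, D. and H\"ossjer, O. (2006). A general asymptotic scheme for inference under order restrictions. \emph{Ann. Statist.} \textbf{34} 1874--1930.

\bibitem{F} Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1} 209--230.

\bibitem{GJV0} Gili, F., Jongbloed, G. and van der Vaart, A. (2023). Adaptive and efficient isotonic estimation in Wicksell's problem. arXiv:2310.05463.

\bibitem{GJV} Gili, F., Jongbloed, G. and van der Vaart, A. (2025). Semiparametric Bernstein--von Mises phenomenon via isotonized posterior in Wicksell's problem. arXiv:2502.15352.

\bibitem{GL} Golubev, G. K. and Levit, B. Y. (1998). Asymptotically efficient estimation in the Wicksell problem. \emph{Ann. Statist.} \textbf{26} 2407--2419.

\bibitem{GJ} Groeneboom, P. and Jongbloed, G. (1995). Isotonic estimation and rates of convergence in Wicksell's problem. \emph{Ann. Statist.} \textbf{23} 1518--1542.

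\bibitem{KL} Kulikov, V. N. and Lopuha\"a, H. P. (2006). The behavior of the NPMLE of a decreasing density near the boundaries of the support. \emph{Ann. Statist.} \textbf{34} 742--768.

\bibitem{M} Marshall, A. W. (1970). Discussion of Barlow and van Zwet's paper. In \emph{Nonparametric Techniques in Statistical Inference} (M. L. Puri, ed.). Cambridge Univ. Press.

\bibitem{SW} Sen, B. and Woodroofe, M. (2012). Bootstrap confidence intervals for isotonic estimators in a stereological problem. \emph{Bernoulli} \textbf{18} 1249--1266.

\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem{W} Wicksell, S. D. (1925). The corpuscle problem. \emph{Biometrika} \textbf{17} 84--99.

\end{thebibliography}
\end{document}
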